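# Polarizationless Active Membranes Count in Polynomial Time: A Resolution of Păun's P Conjecture

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the polynomial-time power of membrane systems that have dissolution and elementary division, but no electrical charges. Păun's P conjecture, posed in 2005, asserts that these systems solve only problems in P. We show that they solve exactly the problems in $\mathrm{P}^{\#\mathrm P}$. In particular they solve every problem in NP, and the conjecture fails unless $\mathrm P=\mathrm P^{\#\mathrm P}$.

Our construction uses exponential growth together with blocked moves. A membrane can perform one division per step, so competing requests to divide delay one another. We arrange that a membrane representing a satisfying assignment is never delayed past a deadline, while every other membrane is. The satisfying assignments then outgrow all the others, and their number can be read from the size of the population. The systems are uniform and have two levels of membranes below the skin.

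## 1 Introduction

A cell that completes a few more rounds of division than its neighbors leaves many times more descendants. Small differences in timing can therefore be detected by counting, even if no cell ever reports them. This paper uses that effect to compute.

P systems with active membranes [9] model computation in nested compartments. The compartments contain objects, and the objects cause them to exchange material, dissolve and divide. Division creates exponentially many compartments in linear time. In the original model each membrane also carries an electrical charge, which lets one object change the behavior of all the others. With charges, NP-complete problems can be solved in polynomial time even if only *elementary* membranes, those with no membranes inside, may divide [15].

Păun asked whether the charges can be removed [10, Problem F]. The expected negative answer is known as the *P conjecture*: without charges and without non-elementary division, polynomial-time systems solve only problems in P. See [8] for a survey. To our knowledge, the best previous bounds placed the class between P and $\mathrm P^{\#\mathrm P}$ [5].

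We prove that the class equals $\mathrm P^{\#\mathrm P}$ (Theorem 6.1). This is also the power of elementary division *with* charges, so in polynomial time the charges add nothing.

The general theme of exponential growth with a global signal comes from the nubot model of active self-assembly of Woods, Chen, Goodfriend, Dabby, Winfree and Yin [13]. Their constructions grow exponentially many copies of a structure by doubling, appending one bit each time. They then obtain global information from a *blocked move*: a row of monomers cannot shift while even one rigid bond holds it, so a successful shift certifies a conjunction of many local conditions. Our use of blocking resembles theirs, although we use no theorem about nubots.

A membrane without charges has its own kind of blocking, since it can take part in only one membrane operation per step. We have each false literal of a clause occupy the membrane for $M$ steps. Three false literals then force one of them to finish late, whichever order they are served in. No rule needs to recognize a late literal. Lateness costs the membrane some doublings, and the population size computes the conjunction over all clauses.

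Section 2 defines the model, and Section 3 gives simple examples that serve as subroutines. Section 4 shows how to compare exponentially large numbers. Section 5 contains the central construction, which counts satisfying assignments by growth. Section 6 combines these to prove the main result, and Section 7 lists directions for future work.

### 1.1 Related work

The conjectured bound of P is known for several restricted models. It holds without dissolution [4], and when every division produces two identical membranes [7]. It holds for certain systems with only dissolution and division rules [14, 3], and for deterministic systems with no send-in rules and one level of membranes below the skin [6]. In the other direction, systems without charges solve PSPACE-complete problems if non-elementary division is allowed [1].

For systems with charges and elementary division, Porreca, Leporati, Mauri and Zandron showed how to solve problems in PP [11] and in $\mathrm P^{\#\mathrm P}$ [12]. Leporati, Manzoni, Mauri, Porreca and Zandron proved the matching upper bound [5], which also covers systems without charges and which we use.

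Some of our components are adapted from this literature. Generating assignments by division and using chains of objects as timers are standard. So is using the time of a dissolution to select between two outcomes. Testing a threshold by letting exponentially many membranes absorb objects is an idea from [11], where charges control the absorption. The new ingredients are the evaluation of a formula through competing divisions, and an exact threshold test that needs no charges.

## 2 Model description

A *configuration* is a rooted tree of labelled membranes, each holding a multiset of objects from a finite alphabet. The root is the *skin*, with label $s$. A leaf is *elementary*. A system consists of an initial configuration and a finite set of rules.

### 2.1 Rules

Let $a,b,c$ be objects, $w$ a multiset and $\lambda$ a label. There are five types of rule.

- **Evolution**, $[a\to w]_\lambda$. In a membrane labelled $\lambda$, the object $a$ is replaced by $w$.
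- **Send-in**, $a[\,]_\lambda\to[b]_\lambda$. An object $a$ in the parent of the membrane enters it and becomes $b$.
- **Send-out**, $[a]_\lambda\to[\,]_\lambda\,b$. The object $a$ leaves the membrane and becomes $b$.
- **Dissolution**, $[a]_\lambda\to b$. The object $a$ becomes $b$, and the membrane disappears, leaving its contents to its parent.
- **Elementary division**, $[a]_\lambda\to[b]_\lambda[c]_\lambda$. An elementary membrane is replaced by two. One has $b$ in place of $a$, the other has $c$, and all other objects are copied into both.

The skin never dissolves or divides. We call the last four types *membrane rules*. The membrane labelled $\lambda$ is the *subject* of such a rule, and the object $a$ is a *candidate* for that membrane.

### 2.2 System evolution

We use the standard maximally parallel semantics [4, 9]. In each step a collection of rule applications is chosen nondeterministically, subject to three conditions:

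1. each copy of an object is used at most once;
2. each membrane is the subject of at most one membrane rule;
3. no further application can be added.

Evolution rules take effect first, followed by membrane rules, from the leaves toward the root. Objects created in a step are not used in that step, and unused objects persist.

Maximality has two consequences that we use throughout.

- **(F1)** An object with an applicable evolution rule is used in the current step.
- **(F2)** If a membrane is the subject of no rule in a step, then all its candidates are used by other applications in that step.

Time $0$ is the initial configuration. A rule *fires at time $t$* if it is applied in the step from time $t$ to time $t+1$. An object with no applicable rule is *inert*. The object $\#$ has no rules at all.

### 2.3 Deciding languages

A *uniform family* consists of two polynomial-time algorithms. One builds a system from $1^\ell$. The other encodes each word of length $\ell$ as a multiset, which is added to a designated membrane of that system.

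The family *decides* a language $L$ in polynomial time if the following holds for every word and **every** computation on it. The computation halts within polynomially many steps. It sends exactly one of the objects $\mathsf{yes}$ and $\mathsf{no}$ out of the skin, does so in its last step, and sends $\mathsf{yes}$ exactly when the word is in $L$. Such systems are called *confluent*, because all computations agree.

We write $\mathrm{PMC}$ for the class of languages decided in this way. Its usual name is $\mathrm{PMC}_{\mathcal{AM}^0(+d,-ne)}$. In the *semi-uniform* class $\mathrm{PMC}^*$ the system is built from the word itself, so $\mathrm{PMC}\subseteq\mathrm{PMC}^*$.

## 3 Examples

**Timers.** Fix a label $\lambda$, an object $a$, multisets $w_1,\dots,w_p$ and delays $D_1,\dots,D_p\ge1$. Consider the rules

$$[a\to t_{1,D_1-1}\cdots t_{p,D_p-1}]_\lambda,\qquad [t_{j,i}\to t_{j,i-1}]_\lambda\quad(1\le i<D_j).$$

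Here $t_{j,0}$ stands for $w_j$, and the other $t_{j,i}$ are fresh objects with no other rules. If $p=0$, the object $a$ evolves to $\#$.

By (F1), each $w_j$ appears exactly $D_j$ steps after $a$, and we say that $a$ *schedules* it. A division copies a running timer without delaying it. A timer released by a dissolution becomes inert, because the enclosing membranes in our systems have different labels. By placing $a$ in the initial configuration, we can schedule any multiset at any time $t\ge1$.

**Jobs.** A *job of length $N\ge 1$* for an elementary membrane labelled $\lambda$ starts as an object $J_0$ and has the rules

$$[J_i]_\lambda\to[J_{i+1}]_\lambda[J_{i+1}]_\lambda\qquad(0\le i<N).$$

The objects $J_0,\dots,J_{N-1}$ have no other rules, so a job waits whenever its membrane is the subject of another rule. The object $J_N$ is the job's *output*, which is $\#$ unless we say otherwise. The object $J_i$ has *remaining length* $N-i$.

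A *lineage* follows a membrane forward in time, choosing one daughter at each division. Different lineages may serve their jobs in different orders.

**Lemma 3.1.** *Suppose that at time $t$ a membrane holds jobs of total remaining length $N\ge1$. Suppose also that it and its descendants have no other candidates at times $t,\dots,t+N-1$. Then every lineage divides at each of these times, and its last output appears at time exactly $t+N$.*

**Proof:** By (F2), the membrane divides as long as an unfinished job is present. Each division lowers the total remaining length by one in both daughters. ∎

For example, if two jobs of length $M$ start together, the first output appears after anywhere from $M$ to $2M-1$ steps. The second always appears after exactly $2M$ steps. Our construction depends on this certainty about the last output.

**Lemma 3.2.** *Consider a time interval in which no descendant of a given membrane dissolves. If every lineage divides exactly $N$ times in the interval, the membrane has $2^N$ descendants at its end. If every lineage divides at most $N$ times, it has at most $2^N$.*

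**Proof:** The descendants are the leaves of a binary tree in which every internal node has two children. The depth of a leaf is the number of divisions in its lineage. ∎

## 4 Comparing large numbers

The *comparator* uses three initial membranes. Membranes $g$ and $e$ lie in the skin, and $k$ lies in $g$. Its input is the number of copies of an object $x$, and its output is one of two objects $B^0,B^1$.

All its other objects are private. We assume that the rest of the system has no rule with subject $k$ or $e$, and uses $g$ as a subject only for send-in rules that fire before time $T$.

**Theorem 4.1.** *For integers $T\ge\kappa\ge1$ there is a comparator with $O(T)$ rules and the following property. Suppose that $X$ copies of $x$ appear in $g$ at time $T+2$, and that none are created at any other time. Then in every computation exactly one output object appears. It appears in the skin at time $T+11$, and it is $B^1$ if and only if $X\ge2^\kappa$.*

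*Membrane $g$ dissolves at time $T+3$. From time $T+11$ on, no rule of the comparator is applicable.*

**Proof:** We describe the construction and then verify it.

*Description.* Membrane $k$ initially holds a job of length $\kappa$. Initial timers schedule an object $d_g$ in $g$ at time $T+3$, an object $p$ in the skin at time $T+6$, and an object $d_e$ in $e$ at time $T+10$. The remaining rules are

$$x[\,]_k\to[z]_k,\qquad [z]_k\to\#,\qquad [d_g]_g\to\#,\qquad [x\to\#]_s, \tag{1}$$

$$p[\,]_k\to[p']_k,\qquad [p']_k\to p'',\qquad p''[\,]_e\to[f]_e, \tag{2}$$

$$[f]_e\to f',\qquad [f'\to B^0]_s,\qquad [d_e]_e\to B^1. \tag{3}$$

*Correctness of the comparison.* By Lemmas 3.1 and 3.2, at time $T+2$ there are $2^\kappa$ membranes labelled $k$. Their only candidates are the copies of $x$. Inside $g$, the object $x$ has no rule other than the send-in rule. Maximality therefore forces exactly $\min(X,2^\kappa)$ distinct membranes to receive a $z$ in this step. Membrane $g$ dissolves at time $T+3$, when $d_g$ is its only candidate.

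If $X<2^\kappa$, no copy of $x$ remains at time $T+3$. Some membrane $k$ never receives a $z$, and it is in the skin, with no candidate other than $p$, at time $T+6$.

If $X\ge2^\kappa$, every membrane $k$ receives a $z$. It may postpone dissolving by absorbing further copies of $x$. However, all remaining copies are in the skin at time $T+4$, where (F1) forces each to be either erased or absorbed. At time $T+5$ the only candidates for a surviving membrane $k$ are its copies of $z$, so it dissolves.

Thus a membrane $k$ exists at time $T+6$ if and only if $X<2^\kappa$.

*Correctness of the output.* If some membrane $k$ exists, the single object $p$ must enter one. The objects $p',p'',f,f',B^0$ then appear at times $T+7,\dots,T+11$, in that order. Membrane $e$ dissolves at time $T+9$, so $d_e$ appears in the skin, where it is inert.

If no membrane $k$ exists, $p$ is inert. Then $d_e$ dissolves $e$ at time $T+10$ and produces $B^1$.

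In both cases, all remaining private objects are inert from time $T+11$ on. ∎

## 5 Counting by growth

Let $\varphi$ be a formula in conjunctive normal form over variables $y_1,\dots,y_n$. It has $m\ge1$ clauses, each with exactly three literal occurrences, and repetitions are allowed. The first $u$ variables will receive given values $b_1,\dots,b_u$. Let $v=n-u$, and let $S$ be the number of satisfying assignments to the other $v$ variables. Put

$$R=v+1,\qquad M=3mR,\qquad \Lambda=3m(M+R),\qquad U=2^\Lambda.$$

For a start time $\sigma\ge1$, define the times

$$A=\sigma+n+2,\qquad W_c=A+\Lambda+3M(c-1)\quad(1\le c\le m+1),$$

$$\tau=W_{m+1}+M,\qquad T=\tau+M.$$

The *counter* consists of one initial elementary membrane $h$ inside $g$. The value $b_j$ is supplied to it as an object $C_j^{b_j}$.

**Theorem 5.1.** *From $\varphi$, $u$ and $\sigma$ one can build a counter, in time polynomial in $\sigma$ and the size of $\varphi$, with the following property. Suppose that for each $j\le u$ one object $C_j^{b_j}$ appears in $g$ at time $\sigma+j$, and that $g$ does not dissolve before time $T+3$. Then in every computation the counter creates $X$ copies of $x$, all appearing in $g$ at time $T+2$, where*

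$$SU\le X\le SU+U/2. \tag{4}$$

*From time $T+M+1$ on, no rule of the counter is applicable.*

We prove this in the rest of the section.

### 5.1 Construction overview

We first create one membrane for each assignment. Every literal occurrence then requests $M+R$ divisions.

A true occurrence makes all its requests early, when there is ample time. A false occurrence first requests $M$ divisions in a time window shared with the other false occurrences of its clause. After a fixed delay, it requests the other $R$.

The delay is chosen so that one or two false occurrences in a clause always finish by the deadline $T$. If there are three, one of them has not begun its last $R$ divisions by then. Each satisfying assignment therefore has exactly $U$ descendants at time $T$, and all the other assignments together have at most $U/2$.

### 5.2 Generating assignments

For $j\le u$ and $\beta\in\{0,1\}$ we use the rule

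$$C_j^\beta[\,]_h\to[V_j^\beta]_h.$$

For $u<j\le n$, an initial timer in $h$ schedules an object $Y_j$ at time $\sigma+j$, with the rule

$$[Y_j]_h\to[V_j^0]_h[V_j^1]_h.$$

Each membrane $h$ has exactly one candidate at each of the times $\sigma+1,\dots,\sigma+n$, so these rules fire without delay. The object $V_j^\beta$ appears at time $\sigma+j+1<A$.

At time $A$ there are $2^v$ membranes labelled $h$, one for each assignment extending $b_1,\dots,b_u$. We call a later membrane *good* if the assignment of its ancestor satisfies $\varphi$, and *bad* otherwise.

### 5.3 Competing jobs

The object $V_j^\beta$ schedules one job for each occurrence of $y_j$ or $\neg y_j$ in $\varphi$.

- If the occurrence is true when $y_j=\beta$, it schedules an *early job* of length $M+R$ at time $A$.
- If the occurrence is false and belongs to clause $c$, it schedules a *clause job* of length $M$ at time $W_c$. The output of this job is an object $O_c$.

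Each copy of $O_c$ schedules a *final job* of length $R$ after a delay of

$$D_c=\tau-W_c-2M\ge2M.$$

This delay is counted from the moment that copy of $O_c$ appears. Between time $A$ and time $T-1$, these jobs are the only candidates for the membranes $h$.

**Lemma 5.2.** *Along every lineage, all early jobs and clause jobs finish by time $W_{m+1}$, and every final job appears by time $T$. In a good lineage, every final job appears by time $\tau$. In a bad lineage, some final job appears at time exactly $T$.*

**Proof:** A clause job for clause $c$ takes at least $M$ steps. The resulting final job therefore appears no earlier than

$$W_c+M+D_c=\tau-M=W_{m+1}.$$

So final jobs do not interfere with anything before time $W_{m+1}$.

The early jobs have total length at most $3m(M+R)=\Lambda$. By Lemma 3.1, they finish by time $A+\Lambda=W_1$.

Let $f_c\in\{0,1,2,3\}$ be the number of false occurrences in clause $c$. Assume inductively that all previous jobs have finished by time $W_c$. At that time $f_c$ jobs of length $M$ appear. If $f_c\geq 1$, Lemma 3.1 shows that the last of them finishes at time exactly $W_c+f_cM\le W_{c+1}$. This completes the induction.

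It also shows that, when $f_c\geq1$, the last final job of clause $c$ appears at time

$$W_c+f_cM+D_c=\tau+(f_c-2)M.$$

This is at most $\tau$ if $f_c\le2$, and equals $T$ if $f_c=3$. An assignment satisfies $\varphi$ exactly when $f_c\le2$ for every $c$. ∎

### 5.4 Population size

The jobs belonging to each literal occurrence have total length $M+R$. Hence the total over all occurrences is $\Lambda$, regardless of the assignment.

In a good lineage, every job has appeared by time $\tau$. Only final jobs can be unfinished then, and their total remaining length is at most $3mR=M$. By Lemma 3.1 they finish by time $\tau+M=T$. The lineage therefore divides exactly $\Lambda$ times between times $A$ and $T$.

In a bad lineage, some final job appears only at time $T$. None of its $R$ divisions has happened yet, so the lineage has divided at most $\Lambda-R$ times since time $A$.

By Lemma 3.2, at time $T$ there are exactly $SU$ good membranes, and the number of bad membranes is at most

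$$2^v\cdot2^{\Lambda-R}=U/2.$$

These conclusions hold for every order in which the jobs are served.

### 5.5 Reading the population

An initial timer in $h$ schedules two objects $d$ and $a$ at time $T$. Their rules are

$$[d]_h\to\#,\qquad[a\to a']_h,\qquad[a'\to\#]_h,\qquad[a'\to x]_g.$$

If a membrane dissolves at time $T$, it releases one copy of $a'$ into $g$. That copy becomes $x$ at time $T+2$. Otherwise the membrane divides, and the copies of $a'$ in its daughters evolve to $\#$ in the next step, even if those daughters dissolve in that step. So $X$ is exactly the number of membranes $h$ that dissolve at time $T$.

In a good membrane, $d$ is the only candidate at time $T$, so every good membrane dissolves then. Some bad membranes may also do so. The bounds of Section 5.4 now give (4).

Finally, from time $T$ on, every remaining membrane $h$ contains $d$. By (F2), it either dissolves or divides at each step. By Lemma 5.2 no new jobs appear after time $T$, and the unfinished jobs have total remaining length at most $M$. Thus no membrane $h$ exists at time $T+M+1$. Apart from $a'$, the objects they release are inert.

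There are polynomially many timers and jobs, each of polynomial length. This proves Theorem 5.1. ∎

## 6 Oracle computations

**Theorem 6.1.** $\mathrm{PMC}=\mathrm{PMC}^*=\mathrm P^{\#\mathrm P}$. *Moreover, every language in this class is decided by a uniform family with two levels of membranes below the skin, in which a send-out rule is used only to report the answer.*

For the upper bound we cite the theorem of Leporati, Manzoni, Mauri, Porreca and Zandron [5]:

> Every language decided in polynomial time by a uniform or semi-uniform family of confluent P systems with active membranes, with dissolution and elementary division but without non-elementary division, belongs to $\mathrm P^{\#\mathrm P}$. This holds with or without charges.

It remains to prove $\mathrm P^{\#\mathrm P}\subseteq\mathrm{PMC}$.

### 6.1 A sequence of threshold questions

**Lemma 6.2.** *Let $L\in\mathrm P^{\#\mathrm P}$. From $1^\ell$ one can compute, in polynomial time, a number $q>\ell$ and pairs $(\varphi_i,r_i)$ for $\ell<i\le q$, with the following properties.*

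*Each $\varphi_i$ is a formula as in Section 5, with $i-1$ given variables and $v_i$ further variables, and $0\le r_i\le v_i$.*

*Given a word $b_1\cdots b_\ell$, define $b_{\ell+1},\dots,b_q$ in turn by setting $b_i=1$ exactly when $\varphi_i(b_1,\dots,b_{i-1},\cdot)$ has at least $2^{r_i}$ satisfying assignments. Then the word is in $L$ if and only if $b_q=1$.*

**Proof:** We use the standard facts that $\mathrm P^{\#\mathrm P}=\mathrm P^{\mathrm{PP}}$ and that PP is closed under complement (see [2]). By the second fact, membership in the oracle can be expressed as "at least half of the strings $\rho$ satisfy a polynomial-time predicate". Appending ignored bits lets us use one length $|\rho|=r+1$ for all queries made on words of length $\ell$.

Clock the oracle machine, and pad its computation so that it makes exactly $q-\ell-1$ queries. Let $b_{\ell+1},\dots,b_{q-1}$ be the answers. The query answered by $b_i$ is computable in polynomial time from $b_1,\dots,b_{i-1}$. We can therefore construct a circuit $G_i(b_1,\dots,b_{i-1},\rho)$ that computes this query and applies the predicate. Let $G_q$ ignore $\rho$ and output the machine's verdict.

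Convert $G_i$ into $\varphi_i$ by introducing one variable per gate. Include clauses expressing the correctness of each gate, and a clause asserting the output. Repeat literals where necessary to obtain three per clause.

Each accepted string $\rho$ extends to exactly one satisfying assignment, and each rejected string extends to none. Taking $r_i=r$ proves the lemma. ∎

### 6.2 Assembling the system

For each $i$ with $\ell<i\le q$ we create a *stage*, with its own labels and private objects. Its membranes are placed in the skin in the arrangement

$$[\,[\,]_{h_i}\,[\,]_{k_i}\,]_{g_i}\quad[\,]_{e_i}.$$

Stage $i$ contains the counter for $\varphi_i$, with $u=i-1$ and start time $\sigma_i$. Write $M_i,\Lambda_i,U_i,T_i$ for its parameters. The stage also contains the comparator with time $T_i$, exponent $\kappa_i=r_i+\Lambda_i$ and outputs $B_i^0,B_i^1$. The definition of $T_i$ gives $\kappa_i\le T_i$, as Theorem 4.1 requires. The start times are

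$$\sigma_{\ell+1}=1,\qquad \sigma_{i+1}=T_i+M_i+11.$$

The input word is encoded by placing $B_1^{b_1},\dots,B_\ell^{b_\ell}$ in the skin. Let $\theta_j=0$ for $j\le\ell$, and let $\theta_j=T_j+11$ for $j>\ell$. Then $\theta_j<\sigma_i$ for every stage $i>j$.

The object $B_j^\beta$ is due in the skin at time $\theta_j$. For each stage $i>j$ it schedules a *carrier* $E_{i,j}^\beta$ at time $\sigma_i+j-1$. The carrier has the single rule

$$E_{i,j}^\beta[\,]_{g_i}\to[C_{i,j}^\beta]_{g_i},$$

where $C_{i,j}^\beta$ is stage $i$'s copy of the object $C_j^\beta$.

Finally, $B_q^1$ schedules $\mathsf{yes}$ at time $\sigma_{q+1}$, and $B_q^0$ schedules $\mathsf{no}$ at that time. Each of these two objects has a rule sending it out of the skin.

### 6.3 Correctness and running time

Fix any computation. We show by induction on $i$ that $B_i^{b_i}$ appears in the skin exactly once, at time $\theta_i$, and that $B_i^{1-b_i}$ never appears. For $i\le\ell$ this is the input encoding.

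Let $i>\ell$. By induction, the correct carriers for stage $i$ appear at the distinct times $\sigma_i+j-1$, for $j<i$. Each is the only candidate for $g_i$ at that time. Hence $C_{i,j}^{b_j}$ appears in $g_i$ at time $\sigma_i+j$. Membrane $g_i$ dissolves only at time $T_i+3$, so the hypotheses of Theorem 5.1 hold.

Let $S_i$ be the number of satisfying assignments at this stage. The comparator receives $X_i$ copies of its input object, where

$$S_iU_i\le X_i\le(S_i+\tfrac12)U_i.$$

Since $S_i$ is an integer,

$$X_i\ge2^{\kappa_i}=2^{r_i}U_i\iff S_i\ge2^{r_i}.$$

Theorem 4.1 now produces exactly one output, $B_i^{b_i}$, at time $\theta_i$. This completes the induction.

At time $\sigma_{q+1}$ all stages have stopped and all carriers have been used. The only applicable rule sends out the answer, after which the system halts. By Lemma 6.2 the answer is correct.

A stage with $n$ variables and $m$ clauses advances the start time by $O(m^2n)$, so the running time is polynomial. The rules depend only on $\ell$ and can be written down in polynomial time. The family is therefore uniform, and Theorem 6.1 follows. ∎

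**Corollary 6.3.** *P systems with active membranes, without charges and without non-elementary division, solve every problem in $\mathrm{NP}\cup\mathrm{PP}$ in polynomial time. The P conjecture, $\mathrm{PMC}=\mathrm P$, holds if and only if $\mathrm P=\mathrm P^{\#\mathrm P}$.*

## 7 Discussion and future work

In a system without charges, no object can inspect another. Objects can still delay one another, and division turns a delay into an exponential difference in numbers. We have shown that this is enough to recover the full polynomial-time power of elementary division with charges.

Two features of the construction cannot be removed unless $\mathrm P=\mathrm P^{\#\mathrm P}$. One is dissolution [4]. The other is division into two different membranes [7], which we use only to generate assignments. We do not know whether three further features are needed.

First, our systems are confluent but not deterministic, since competing jobs may be served in any order. Does Theorem 6.1 hold when every reachable configuration has at most one successor?

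Second, the comparator uses send-in rules to test an exponentially large number. Without them, the growth process of Section 5 still encodes the number of satisfying assignments of a fixed formula, but we see no way to read that number. Can systems without send-in rules solve NP-complete problems?

Third, we use a second level of membranes to cut off the supply of objects during a comparison. What is the power of systems with only one level below the skin? The result of [6] gives P when all three restrictions are imposed together.
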